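# An elementary proof of Sanders's theorem on the Wiener norm of lifted Sidon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that Ruzsa's Sidon sets, lifted to the integers, satisfy $\|\widehat{1_A}\|_1\ge(c_{\mathcal R}-o(1))\sqrt{|A|}$, where $c_{\mathcal R}$ is the mean modulus of a random sinc series. His proof uses Weil's character sum bound and the method of moments. We give a short elementary proof, for the same sets and with the same constant. It uses Cauchy–Schwarz, Parseval's identity, Weyl's criterion, and the fact that a nonzero polynomial of degree $d$ has at most $d$ roots.

## 1. Introduction

Write $e(t)=e^{2\pi it}$. For a finite set $A\subset\mathbb Z$, put
$$\widehat{1_A}(\theta)=\sum_{x\in A}e(-x\theta),\qquad \|\widehat{1_A}\|_1=\int_0^1|\widehat{1_A}(\theta)|\,d\theta .$$
The ratio $\|\widehat{1_A}\|_1/\sqrt{|A|}$ is at most $1$. Bourgain [3] asked whether it is bounded away from $1$ when $|A|>1$. Aistleitner [1] showed that it tends to $\sqrt\pi/2=0.886\ldots$ along lacunary sequences. Sanders [7] improved this constant using the following sets, which come from Ruzsa [6].

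Let $p$ be prime, let $g$ be a primitive root modulo $p$, and put $N=p(p-1)$ and $n=p-1$. Define
$$A=\{x\in\{1,\dots,N\}:\ x\equiv pt-(p-1)g^t \pmod N\ \text{ for some }1\le t\le p-1\}.$$
Since $x\equiv t\pmod{p-1}$, we have $|A|=n$.

Let $(Y_m)_{m\in\mathbb Z}$ be independent random variables, uniform on the unit circle. With $\operatorname{sinc}x=(\sin x)/x$ and $\operatorname{sinc}0=1$, put
$$S(s)=\sum_{m\in\mathbb Z}Y_m\operatorname{sinc}(\pi(s-m)),\qquad c_{\mathcal R}=\int_0^1\mathbb E|S(s)|\,ds .$$
For each $s$ the series converges in $L^2$.

**Theorem.** *As $p\to\infty$, for any choice of the primitive roots $g$,*
$$\|\widehat{1_A}\|_1=(c_{\mathcal R}+o(1))\sqrt n .$$

The lower bound is the main theorem of [7], and the argument there also yields the upper bound. As in [7], the constant is defined by the integral. Sanders's numerical evaluation $c_{\mathcal R}=0.953\ldots$ plays no part in either proof, and we do not recompute it.

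### What is new

The contribution of this note is the proof. The only earlier proof I know is Sanders's. He expands every even moment in products of shifted Dirichlet kernels. Using kernel estimates and Weil's bound, he matches these moments with those of a finite random model. He passes from even moments to the $L^1$ norm by Prokhorov's theorem, uniform integrability and Carleman's condition. A separate argument then finds the limit of the random model.

Two observations replace these steps.

1. **The character sums are needed only in mean square.** Their mean square is bounded by counting the roots of one polynomial (Step 2). This removes Weil's bound.
2. **Only boundedly many consecutive Fourier coefficients matter at a time.** Truncating the Fourier series of a single exponential on $[0,1]$ produces the sinc series directly, and Parseval's identity controls the error (Step 3). This removes the Dirichlet kernels, the higher moments, the moment problem and the intermediate model.

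### Ideas taken from elsewhere

The Gauss sum formula in Step 1, and the splitting of an average over shifts by the Chinese remainder theorem, are in [7]. Writing $\theta=(j+s)/N$ with $j$ random, to obtain a random interpolation series, comes from work on Fekete polynomials by Conrey, Granville, Poonen and Soundararajan [4] and by Klurman, Lamzouri and Munsch [5]. Bober, Klurman and Shala [2] truncate such series and average over characters, within the method of moments. The use of Cauchy–Schwarz in Step 2 is Vinogradov's classical treatment of bilinear sums. No result from these papers is assumed.

## 2. The proof

We use **Weyl's criterion** [8] in the following standard form.

> Fix $d$, and let $U_p$ be random vectors in $[0,1]^d$. If $\mathbb E\,e(k\cdot U_p)\to0$ for every nonzero $k\in\mathbb Z^d$, then $\mathbb E\,h(U_p)\to\int_{[0,1]^d}h$ for every continuous function $h$ on $[0,1]^d$, periodic or not.

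Let $\mathbb E_j$ denote the average over $j\in\mathbb Z/N\mathbb Z$, and define the $N$-periodic function
$$f(t)=p^{-1/2}\,\widehat{1_A}(t/N)=p^{-1/2}\sum_{x\in A}e(-tx/N).$$
Cutting $[0,1]$ into $N$ equal intervals gives
$$p^{-1/2}\|\widehat{1_A}\|_1=\int_0^1\mathbb E_j|f(j+s)|\,ds. \tag{1}$$
The elements of $A$ are distinct modulo $N$. So for any function $w:[0,1]\to\mathbb C$, Parseval's identity gives
$$\mathbb E_j\Big|p^{-1/2}\sum_{x\in A}w(x/N)\,e(-jx/N)\Big|^2=\frac1p\sum_{x\in A}|w(x/N)|^2. \tag{2}$$
Taking $w(u)=e(-su)$ shows that
$$\mathbb E_j|f(j+s)|^2\le1\qquad\text{for every real } s. \tag{3}$$

### Step 1. The values of $f$ at integers

Define $\chi(g^t)=e(t/(p-1))$. This is an isomorphism from $\mathbb F_p^\times$ onto the group of $(p-1)$th roots of unity. The Gauss sum
$$\tau_j=\sum_{y\in\mathbb F_p^\times}\chi(y)^{-j}e(y/p)$$
depends only on $j$ modulo $p-1$, and
$$|\tau_j|^2=\sum_{v\ne0}\chi(v)^{-j}\sum_{y\ne0}e\big((v-1)y/p\big)=p-\sum_{v\neq0}\chi(v)^{-j}.$$
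Thus $|\tau_j|=\sqrt p$ unless $p-1$ divides $j$, in which case $|\tau_j|=1$.

The element $x\in A$ indexed by $t$ satisfies $x/N\equiv t/(p-1)-g^t/p\pmod 1$. Putting $y=g^t$, and then replacing $y$ by $y/j$, we get
$$\sqrt p\,f(j)=\sum_{y\ne0}\chi(y)^{-j}e(jy/p)=\tau_j\,\chi(j)^j\qquad(p\nmid j). \tag{4}$$
We draw two consequences.

First, for a fixed integer $j\ne0$ and $p>|j|$, formula (4) gives $\big|\frac1n\sum_{x\in A}e(-jx/N)\big|\le\sqrt p/n\to0$. By Weyl's criterion, and since $n/p\to1$,
$$\frac1p\sum_{x\in A}h(x/N)\longrightarrow\int_0^1h(u)\,du\qquad\text{for every continuous }h\text{ on }[0,1]. \tag{5}$$

Second, $f(j)$ usually lies on the unit circle. Set $\chi(0)=1$, so that every value of $\chi$ is a $(p-1)$th root of unity, and define
$$z_j=\gamma_j\,\chi(j)^j,\qquad\text{where }\gamma_j=\tau_j/|\tau_j| .$$
The sequence $z_j$ is $N$-periodic and $|z_j|=1$. By (4), $f(j)=z_j$ unless $p$ or $p-1$ divides $j$. These exceptions form a proportion $2/p$ of the residues modulo $N$. Hence Cauchy–Schwarz and (3) give
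$$\mathbb E_j|f(j)-z_j|\le\sqrt{2/p}\;\big(\mathbb E_j|f(j)-z_j|^2\big)^{1/2}\le2\sqrt{2/p}. \tag{6}$$

### Step 2. Consecutive values are asymptotically independent

**Lemma.** *Let $k_{-M},\dots,k_M$ be integers, not all zero, and let $K=\sum_m|k_m|$. If $p>2M$, then*
$$\Big|\mathbb E_j\prod_{|m|\le M}z_{j+m}^{k_m}\Big|^2\le\frac{2K}{p}.$$

*Proof.* By the Chinese remainder theorem, $a=j\bmod(p-1)$ and $b=j\bmod p$ are independent and uniform. Since $z_{j+m}=\gamma_{a+m}\,\chi(b+m)^m\,\chi(b+m)^a$, we can write
$$\prod_m z_{j+m}^{k_m}=\alpha(a)\,\beta(b)\,\rho(b)^a,\qquad\text{where } |\alpha|=|\beta|=1\ \text{ and }\ \rho(b)=\prod_m\chi(b+m)^{k_m}.$$
The values of $\rho$ are $(p-1)$th roots of unity. So $\mathbb E_a(\rho(b)/\rho(b'))^a$ equals $1$ if $\rho(b)=\rho(b')$ and $0$ otherwise. By Cauchy–Schwarz in $a$,
$$\big|\mathbb E_a\mathbb E_b\,\alpha(a)\beta(b)\rho(b)^a\big|^2
\le\mathbb E_a\big|\mathbb E_b\,\beta(b)\rho(b)^a\big|^2
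\le\frac{\#\{(b,b')\in\mathbb F_p^2:\rho(b)=\rho(b')\}}{p^2}.$$

It remains to show that $\rho$ takes each value at most $2K$ times. In $\mathbb F_p[X]$, put
$$P=\prod_{k_m>0}(X+m)^{k_m},\qquad Q=\prod_{k_m<0}(X+m)^{-k_m}.$$
The factors $X+m$ are distinct because $p>2M$, and some $k_m$ is nonzero. So $P$ and $Q$ are distinct monic polynomials, and hence are not proportional.

Every value of $\rho$ has the form $\chi(\lambda)$ with $\lambda\in\mathbb F_p^\times$. If $\rho(b)=\chi(\lambda)$ and $P(b)Q(b)\ne0$, then $P(b)/Q(b)=\lambda$, because $\chi$ is an isomorphism on $\mathbb F_p^\times$. Therefore every solution of $\rho(b)=\chi(\lambda)$ is a root of $PQ(P-\lambda Q)$. This polynomial is nonzero and has degree at most $2K$. ∎

By the lemma, Weyl's criterion applies to the arguments of $(z_{j-M},\dots,z_{j+M})$. Thus, for fixed $M$ and fixed complex numbers $c_m$,
$$\mathbb E_j\Big|\sum_{|m|\le M}c_mz_{j+m}\Big|\longrightarrow\mathbb E\Big|\sum_{|m|\le M}c_mY_m\Big|\qquad(p\to\infty). \tag{7}$$

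### Step 3. The values of $f$ between integers

Fix $s\in[0,1]$. Expand $e(-su)=\sum_m c_m\,e(-mu)$ in $L^2[0,1]$. The coefficients are
$$c_m=\int_0^1e((m-s)u)\,du=e\Big(\frac{m-s}2\Big)\operatorname{sinc}(\pi(s-m)).$$
The $Y_m$ are independent and rotation invariant, so $\sum_m c_mY_m$ has the same law as $S(s)$.

Fix $M$ and put
$$w(u)=e(-su)-\sum_{|m|\le M}c_m\,e(-mu),\qquad \varepsilon_M=\Big(\int_0^1|w|^2\Big)^{1/2}=\Big(\sum_{|m|>M}|c_m|^2\Big)^{1/2}.$$
Apply (2) to this $w$, and then (5) to $h=|w|^2$. As $p\to\infty$,
$$\mathbb E_j\Big|f(j+s)-\sum_{|m|\le M}c_mf(j+m)\Big|^2=\frac1p\sum_{x\in A}|w(x/N)|^2\longrightarrow\varepsilon_M^2 .$$
Now use Cauchy–Schwarz, and use (6) to replace each $f(j+m)$ by $z_{j+m}$. This gives
$$\limsup_{p\to\infty}\ \mathbb E_j\Big|f(j+s)-\sum_{|m|\le M}c_mz_{j+m}\Big|\le\varepsilon_M. \tag{8}$$
Since the $Y_m$ are orthonormal, we also have
$$\mathbb E\Big|\sum_{|m|>M}c_mY_m\Big|\le\varepsilon_M. \tag{9}$$
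By (7), (8), (9) and the triangle inequality,
$$\limsup_{p\to\infty}\Big|\,\mathbb E_j|f(j+s)|-\mathbb E|S(s)|\,\Big|\le2\varepsilon_M .$$
Letting $M\to\infty$ shows that $\mathbb E_j|f(j+s)|\to\mathbb E|S(s)|$ for every $s\in[0,1]$.

By (3), $\mathbb E_j|f(j+s)|\le1$. Bounded convergence in (1) therefore gives
$$p^{-1/2}\|\widehat{1_A}\|_1\longrightarrow\int_0^1\mathbb E|S(s)|\,ds=c_{\mathcal R}.$$
Since $n/p\to1$, the theorem follows. ∎
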